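# Whitney's formula in Banach spaces: a short proof of the $C^1$ extension theorem under property $(*)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez-Sevilla and Sánchez-González stated a $C^1$ extension theorem, with a Lipschitz bound, for pairs of Banach spaces having an approximation property $(*)$. Johanis and Zajíček found a flaw in the proof, proved the theorem under an additional Lipschitz extension hypothesis, and left the original statement open. We give a short, self-contained proof of the original statement, with a better bound. The extension is a single locally finite sum, and one estimate gives all its properties.

## 1. Introduction

Throughout, $X$ and $Z$ are real normed spaces, $B(a,r)$ is an open ball, and derivatives are Fréchet derivatives. A map on a set with at most one point has Lipschitz constant $0$. The following two definitions are from [JS2].

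The pair $(X,Z)$ has **property $(*)$** with constant $C_0\ge1$ if, for every $E\subset X$, every Lipschitz $h:E\to Z$ and every $\delta>0$, there is $g\in C^1(X,Z)$ with
$$\|g-h\|<\delta\ \text{ on }E,\qquad \operatorname{Lip}(g)\le C_0\operatorname{Lip}(h).$$

Let $A\subset X$ be closed. A map $f:A\to Z$ satisfies the **mean value condition** for $D:A\to\mathcal L(X,Z)$ if $D$ is continuous and, for all $a\in A$ and $\tau>0$, the map $f-D(a)$ is $\tau$-Lipschitz on $A\cap B(a,r)$ for some $r>0$.

**Theorem 1.** *Let $(X,Z)$ have property $(*)$ with constant $C_0$, let $A\subset X$ be closed, and let $f:A\to Z$ satisfy the mean value condition for $D$.*

1. *There is $G\in C^1(X,Z)$ with $G=f$ and $G'=D$ on $A$.*
2. *If $f$ is Lipschitz and $M=\sup_A\|D\|<\infty$, then for every $\varepsilon>0$ such a $G$ can be chosen with*
$$\operatorname{Lip}(G)\le\max\{M,\;C_0\operatorname{Lip}(f)\}+\varepsilon .$$

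The converses are immediate. By the mean value inequality, the restriction of any $G\in C^1(X,Z)$ satisfies the mean value condition for $G'|_A$. If $G$ is Lipschitz, then $G|_A$ is Lipschitz and $G'|_A$ is bounded.

Taking $\varepsilon=M+\operatorname{Lip}(f)$ gives
$$\operatorname{Lip}(G)\le(1+C_0)(M+\operatorname{Lip}(f)).$$
(If $M+\operatorname{Lip}(f)=0$, take $G$ constant.) Thus Theorem 1 contains both main theorems of [JS2], including the constant. These are Theorems 2.1 and 2.2 of the 2011 preprint, and Theorems 3.1 and 3.2 of the published paper.

### Previous results

For real functions on $\mathbb R^n$, part 1 is due to Whitney [W]. Azagra, Fry and Keener [AFK] extended real $C^1$ functions from closed subspaces of spaces with separable dual. Jiménez-Sevilla and Sánchez-González treated real functions on closed sets in [JS1], and vector-valued maps in [JS2].

Johanis and Zajíček [JZ] found an essential flaw in the proof in [JS2]. (In the 2011 preprint, the derivative bound in Lemma 2.6 uses, off $A$, an approximation known only on $A$.) They gave a more transparent proof, the simplest I know of, for pairs of Banach spaces with the following two properties:

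- **(A)** property $(*)$ holds for maps defined on all of $X$;
- **(E)** for some $K$, every $L$-Lipschitz map from a subset of $X$ to $Z$ has a $KL$-Lipschitz extension to $X$.

Together these imply $(*)$. The converse was shown in [JS2] when $Z$ is a dual space. Johanis and Zajíček call their assumptions "(probably) slightly stronger", and say that they do not know whether the theorems of [JS2] hold. I know of no later resolution.

They also obtain higher smoothness off $A$ under stronger approximation hypotheses, and improved Lipschitz constants by a separate, more technical argument. For real functions on Hilbert spaces, a bound of the form in part 2 is known; see [Mu, §1].

### What is new

As summarized in [JZ], the established method has four ingredients: Lipschitz extension, smooth Lipschitz approximation, special smooth Lipschitz partitions of unity, and successive approximation. One approximates $f$ in the Lipschitz seminorm on $A$, controls the approximant on all of $X$, repeats with the remainder, and sums a series.

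The proof below has no iteration and no Lipschitz extension step. It uses Whitney's formula $G=\sum_j\chi_jg_j$ once. A single estimate, (7), gives differentiability on $A$, continuity of $G'$, and the Lipschitz bound. All sums are locally finite, so completeness is not needed. The partition of unity is constructed in full. Beyond elementary calculus, we use only the Hahn–Banach and well-ordering theorems.

The proof assumes only $(*)$, so it answers the question in [JZ]. It also shows that $(*)$ is equivalent to (A) together with (E) for every Banach space $Z$ (Corollary 3).

The idea is to drop one requirement from Whitney's partition of unity. His pieces have diameter comparable to their distance from $A$, which makes the derivative bounds depend on the dimension. We ask only that the pieces shrink, at no particular rate, as they approach a point of $A$. The derivative bound then holds in every dimension, with an arbitrarily small constant. Taylor polynomials are too inaccurate on these larger pieces, but $(*)$ supplies substitutes of any prescribed accuracy.

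**Borrowed ideas.** The shrinking condition is that of Dugundji's covers [D]. The separated sets in Step 1 come from the proofs of paracompactness by Stone and Rudin [S, R]; Rudin's construction is also used in [JS1, JS2]. Telescoping products and logarithmic cut-offs are standard. Local models of the form "linear map plus smoothed remainder" appear in [Mo, AFK, JS2]. Related Whitney-type formulas for doubling sets appear in [LN, BDS].

## 2. A partition of unity

Assume $(*)$ from now on. Theorem 1 is trivial if $Z=\{0\}$ or $A=\emptyset$, so we exclude these cases. Put
$$\Omega=X\setminus A,\qquad d(x)=\operatorname{dist}(x,A).$$

The *carrier* of a function $u\ge0$ is the set $\{u>0\}$. A *partition of unity* on an open set $U$ is an indexed family of $C^1$ functions $U\to[0,1]$ with sum $1$, whose carriers are locally finite in $U$. Note that a differentiable function with values in $[0,1]$ has derivative zero wherever it equals $0$ or $1$.

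**Lemma 2.** *For every $\eta>0$ there is a partition of unity $(\chi_j)$ on $\Omega$, with nonempty carriers $S_j$, such that:*

- **(a)** $\sum_j\|\chi_j'(x)\|\le\eta/d(x)$ *for all $x\in\Omega$;*
- **(b)** $\inf_{S_j}d>0$ *for every $j$;*
- **(c)** *for every $a\in A$ and $n\ge1$, if $x\in\Omega$ is close enough to $a$, then every $S_j$ containing $x$ has diameter at most $2/n$.*

*Proof.* Put $c=4C_0$. For every $E\subset X$ and $r>0$ there is a $C^1$ function $u_{E,r}:X\to[0,1]$ with
$$u_{E,r}=1\text{ where }\operatorname{dist}(\cdot,E)\le r,\qquad u_{E,r}=0\text{ where }\operatorname{dist}(\cdot,E)\ge2r,\qquad \|u_{E,r}'\|\le c/r. \tag{1}$$
Here $\operatorname{dist}(\cdot,\emptyset)=\infty$. To see this, take norm-one $e\in Z$ and $e^*\in Z^*$ with $e^*(e)=1$. The map equal to $e$ on the first set in (1) and to $0$ on the second is $(1/r)$-Lipschitz. Approximate it within $1/3$ by a map $g$ given by $(*)$. Set $u_{E,r}=\phi\circ e^*\circ g$, where $\phi\in C^\infty(\mathbb R,[0,1])$ is $0$ on $(-\infty,1/3]$, is $1$ on $[2/3,\infty)$, and satisfies $|\phi'|\le4$.

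**Step 1: separated families.** Fix a well-ordering $\prec$ of $X$. For integers $n,m\ge1$ and $b\in X$, let
$$E(n,m,b)=\Big\{x:\ \|x-b\|\le\tfrac1n-\tfrac5m,\ \text{ and }\ \|x-b'\|\ge\tfrac1n\text{ for all }b'\prec b\Big\}.$$
For fixed $n,m$, these sets are at mutual distance at least $5/m$, by the triangle inequality. Hence the members of the family
$$\mathcal U_{n,m}=\big(u_{E(n,m,b),\,1/m}\big)_{b\in X}$$
have carriers at mutual distance at least $1/m$. Each carrier lies in a ball of radius $1/n$. The sum $v_{n,m}$ of this family agrees locally with a single member. So it is $C^1$, takes values in $[0,1]$, and satisfies $\|v_{n,m}'\|\le cm$.

Given $a\in X$ and $n$, let $b$ be the $\prec$-first point of $B(a,1/n)$. Then $a\in E(n,m,b)$ for all large $m$, so
$$v_{n,m}=1\ \text{ on }B(a,1/m)\quad\text{for all large }m. \tag{2}$$

**Step 2: partitions of unity on $X$.** For $k\ge1$, list the $k^2$ families $\mathcal U_{n,m}$ with $n,m\le k$ *in order of nonincreasing $n$*. Call them $\mathcal V_1,\dots,\mathcal V_{k^2}$, and call their sums $w_1,\dots,w_{k^2}$. Let $\Psi_k$ consist of the functions
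$$u\prod_{l<i}(1-w_l)\quad(1\le i\le k^2,\ u\in\mathcal V_i),\qquad\text{together with}\qquad\prod_{l\le k^2}(1-w_l).$$
Their sum telescopes to $1$. Near any point, all but at most $k^2+1$ of them vanish. Each is a product of at most $k^2$ factors with values in $[0,1]$ and derivatives bounded by $ck$. Thus $\Psi_k$ is a partition of unity on $X$, and
$$\sum_{\psi\in\Psi_k}\|\psi'(x)\|\le 2ck^5\qquad(x\in X). \tag{3}$$
Let $\Psi_0$ consist of the constant function $1$.

**Step 3: layers around $A$.** Fix an integer $q\ge\max\{5,\,5c/\eta\}$ and put $r_k=2^{-qk}$. Define
$$\theta_0=1,\qquad \theta_k=\frac1q\sum_{l=qk+1}^{qk+q}u_{A,2^{-l}}\quad(k\ge1),\qquad \mu_k=\theta_k-\theta_{k+1}\quad(k\ge0).$$
For $k\ge1$, we have $\theta_k=1$ where $d\le r_{k+1}$, and $\theta_k=0$ where $d\ge r_k$. Hence $(\mu_k)_{k\ge0}$ is a partition of unity on $\Omega$, and
$$\mu_k(x)>0\ \text{ implies }\ d(x)>r_{k+2},\ \text{ and also }\ d(x)<r_k\ \text{ if }k\ge1. \tag{4}$$
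The derivative $u_{A,r}'(x)$ vanishes unless $r<d(x)<2r$, and then its norm is at most $2c/d(x)$. For a given $x$, this happens for at most one $r=2^{-l}$. Therefore
$$\sum_k\|\mu_k'(x)\|\le2\sum_k\|\theta_k'(x)\|\le\frac{4c}{q\,d(x)}. \tag{5}$$

**Step 4: use $\Psi_k$ on the $k$-th layer.** Let $(\chi_j)$ be the family of products $\mu_k\psi$, with $k\ge0$ and $\psi\in\Psi_k$, that are not identically zero. It is a partition of unity on $\Omega$, and (b) follows from (4).

For $k\ge1$ we have $k^5r_k\le2^{-q}$, since $k\le2^{k-1}$ and $q\ge5$. So (3), (4) and (5) give
$$d(x)\sum_j\|\chi_j'(x)\|\le\frac{4c}q+\sum_{k\ge1}\mu_k(x)\,2ck^5r_k\le\frac{4c}q+2c\,2^{-q}\le\frac{5c}q\le\eta .$$
This is (a).

For (c), fix $a\in A$ and $n$, and choose $m\ge n$ as in (2). Suppose that $\|x-a\|<r_{m+2}$ and $\mu_k(x)\psi(x)>0$, where $\psi\in\Psi_k$. Then $k>m$ by (4), so $\mathcal U_{n,m}$ occurs in the list defining $\Psi_k$, say as $\mathcal V_s$. Since $r_{m+2}<1/m$, we have $w_s(x)=1$, so $1-w_s$ is not a factor of $\psi$. Thus $\psi$ has a factor $u\in\mathcal V_i$ with $i\le s$. By the order of the list, the carrier of $u$ lies in a ball of radius $1/n$. Hence so does the carrier of $\mu_k\psi$. ∎

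## 3. Proof of Theorem 1

**The extension.** Fix $0<\eta\le1$ and take $(\chi_j)$ from Lemma 2. For each $x\in\Omega$, choose $p(x)\in A$ with $\|x-p(x)\|\le2d(x)$. Then
$$\|p(x)-a\|\le3\|x-a\|\qquad\text{for all }a\in A.$$
For each $j$, let $A_j=p(S_j)$, choose $a_j\in A_j$, and put
$$T_j=D(a_j),\qquad L_j=\operatorname{Lip}\big((f-T_j)|_{A_j}\big)\in[0,\infty],\qquad \delta_j=\big(\min\{1,\inf\nolimits_{S_j}d\}\big)^2 .$$
By (b), $\delta_j>0$. Call $j$ *good* if $L_j\le\eta$, and *bad* otherwise.

For good $j$, apply $(*)$ to $(f-T_j)|_{A_j}$ and add $T_j$. This gives $g_j\in C^1(X,Z)$ with $\operatorname{Lip}(g_j-T_j)\le C_0L_j$ and
$$\|g_j-f\|\le\delta_j\quad\text{on }A_j. \tag{6}$$
For bad $j$, if $f$ is Lipschitz, apply $(*)$ to $f|_{A_j}$ to get $g_j\in C^1(X,Z)$ satisfying (6) and $\operatorname{Lip}(g_j)\le C_0\operatorname{Lip}(f)$. If $f$ is not Lipschitz, put $g_j=0$ for bad $j$.

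Define
$$G=f\ \text{ on }A,\qquad G=\sum_j\chi_j\,g_j\ \text{ on }\Omega .$$
The sum is locally finite, so $G$ is $C^1$ on $\Omega$.

**The estimate.** Let $x\in\Omega$, $T\in\mathcal L(X,Z)$ and $\kappa\ge0$. Suppose that every $j$ with $x\in S_j$ satisfies (6) and $\operatorname{Lip}(g_j-T)\le\kappa$. Write $p=p(x)$ and $\omega=\min\{1,d(x)\}$. We claim that
$$\begin{aligned}\|G(x)-f(p)-T(x-p)\|&\le(2\kappa+\omega)\,d(x),\\ \|G'(x)-T\|&\le\kappa+\eta\,(2\kappa+\omega).\end{aligned} \tag{7}$$

Put $z=f(p)+T(x-p)$. If $x\in S_j$, then $p\in A_j$ and $\delta_j\le\omega\,d(x)$. Hence
$$\|g_j(x)-z\|\le\|(g_j-T)(x)-(g_j-T)(p)\|+\|g_j(p)-f(p)\|\le(2\kappa+\omega)\,d(x).$$
Averaging with the weights $\chi_j(x)$ gives the first inequality. Since $\sum_j\chi_j=1$ and $\sum_j\chi_j'=0$, for $h\in X$ we have
$$G'(x)h-Th=\sum_j\chi_j(x)\,\big(g_j'(x)-T\big)h+\sum_j\big(\chi_j'(x)h\big)\,\big(g_j(x)-z\big).$$
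Only indices with $x\in S_j$ contribute, so (a) gives the second inequality.

**Part 1.** Fix $a\in A$ and $0<\tau\le\eta/2$. Choose $\rho>0$ such that, on $A\cap B(a,3\rho)$, the map $f-D(a)$ is $\tau$-Lipschitz and $\|D(\cdot)-D(a)\|\le\tau$.

Let $x\in\Omega$ be so close to $a$ that $d(x)\le\tau$ and, by (c), every $S_j$ containing $x$ lies in $B(a,\rho)$. For these $j$ we have $A_j\subset A\cap B(a,3\rho)$. Hence $\|T_j-D(a)\|\le\tau$ and $L_j\le2\tau$. So these $j$ are good, and
$$\operatorname{Lip}(g_j-D(a))\le(2C_0+1)\tau .$$
Apply (7) with $T=D(a)$ and $\kappa=(2C_0+1)\tau$. We obtain
$$\|G'(x)-D(a)\|\le(6C_0+4)\,\tau \tag{8}$$
and
$$\begin{aligned}\|G(x)-f(a)-D(a)(x-a)\|&\le(4C_0+3)\,\tau\,d(x)+\|f(p)-f(a)-D(a)(p-a)\|\\&\le(4C_0+6)\,\tau\,\|x-a\|.\end{aligned}$$
The final bound also holds for $x\in A\cap B(a,3\rho)$, by the choice of $\rho$. As $\tau$ is arbitrarily small, $G$ is differentiable at $a$ with $G'(a)=D(a)$.

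Thus $G'=D$ on $A$. The map $G'$ is continuous at each $a\in A$: along $\Omega$ by (8), and along $A$ by the continuity of $D$. So $G\in C^1(X,Z)$.

**Part 2.** Now every $g_j$ satisfies (6). Moreover, $\operatorname{Lip}(g_j)\le M+C_0\eta$ for good $j$, and $\operatorname{Lip}(g_j)\le C_0\operatorname{Lip}(f)$ for bad $j$. So (7) applies at every $x\in\Omega$ with
$$T=0,\qquad\kappa=\max\{M,\,C_0\operatorname{Lip}(f)\}+C_0\eta .$$
It gives $\|G'\|\le\kappa+\eta(2\kappa+1)$ on $\Omega$. On $A$ we have $\|G'\|\le M\le\kappa$. By the mean value inequality,
$$\operatorname{Lip}(G)\le\kappa+\eta(2\kappa+1).$$
This is at most $\max\{M,C_0\operatorname{Lip}(f)\}+\varepsilon$ if $\eta$ was chosen small enough. ∎

## 4. Complements

The same formula shows that the hypotheses of [JS2] and [JZ] are equivalent.

**Corollary 3.** *Let $Z$ be a Banach space. If $(X,Z)$ has $(*)$ with constant $C_0$, then it has* (E) *with every constant $K>C_0$. Consequently, $(*)$ holds if and only if both* (A) *and* (E) *hold.*

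*Proof.* Let $f$ be an $L$-Lipschitz map from a nonempty subset of $X$ to $Z$; we may assume $L>0$. Extend it by continuity to the closure $A$ of its domain. Construct $G$ as in Section 3, treating every index as bad, so that no map $D$ is needed. Then (7) holds throughout $\Omega$ with $T=0$ and $\kappa=C_0L$.

The first inequality in (7), together with $\|p(x)-a\|\le3\|x-a\|$, shows that $G$ is continuous at each $a\in A$. The second gives $\|G'\|\le\Lambda:=\kappa+\eta(2\kappa+1)$ on $\Omega$. Hence $G$ is $\Lambda$-Lipschitz on every segment that misses $A$ except possibly at its endpoints.

If a segment $[x,y]$ meets $A$, split it at its first and last points in $A$. Between these two points use $\operatorname{Lip}(f)\le L\le\Lambda$. This gives $\|G(x)-G(y)\|\le\Lambda\|x-y\|$ in all cases, and $\Lambda\le KL$ for small $\eta$.

Finally, $(*)$ contains (A) as a special case. Conversely, (E) followed by (A) gives $(*)$. ∎

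**The factor $C_0$ is optimal.** Suppose that part 2 of Theorem 1 holds for $(X,Z)$ with some $C\ge1$ in place of $C_0$. Then $(*)$ holds with every constant greater than $C$, by the net argument of [JS2]. Indeed, let $h:E\to Z$ be $L$-Lipschitz, and let $N$ be a maximal $\delta$-separated subset of $E$. Then $N$ is closed, and $h|_N$ satisfies the mean value condition for $D=0$. A $C^1$ extension of $h|_N$ with Lipschitz constant at most $CL+\varepsilon$ is within $(CL+\varepsilon+L)\delta$ of $h$ on $E$.

**Higher smoothness off $A$.** Suppose that the approximants in $(*)$ can be chosen of class $C^s$, where $1\le s\le\infty$. Then all the $\chi_j$ and $g_j$ are $C^s$, so $G$ is $C^s$ on $X\setminus A$. Results of this kind are proved in [JZ]; here they need no further argument.
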